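\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\II{\mathrm{II}}
\newcommand\dist{\mathrm{dist}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\wt{\widetilde}

\begin{document}

\begin{center}
{\bf\LARGE Complete complex submanifolds\\[1mm] with strongly negative curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We study Yang's problem on complete complex submanifolds of $\C^N$ whose holomorphic
sectional curvature is bounded above by a negative constant. We show that a closed
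submanifold of dimension $n$ with this property exists if and only if $N\ge 3n$. For
the holomorphic bisectional curvature the exact condition is $N\ge 4n-1$. For immersions
that are merely complete we prove an analogue of Efimov's theorem, which excludes the
critical dimension $N=2n$, while bounded examples exist for $N=2n+2$. We also show that
every bordered Riemann surface is a complete bounded complex curve in $\C^3$, and a complete
bounded minimal surface in $\R^4$, with Gauss curvature at most $-1$. These two dimensions
are the least possible.

\vspace*{0.1cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Complex submanifold, holomorphic sectional curvature,
minimal surface, Riemann--Hilbert problem.

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32Q05, 53C42, 53A10, 32H02.}
\end{quote}

\section{Introduction and main results}\label{sec:intro}

Let $M$ be a connected complex manifold of dimension $n\ge1$. A holomorphic immersion
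$F\colon M\to\C^N$ induces a K\"ahler metric on $M$, and $F$ is called {\em complete}
if this metric is complete. Every proper immersion is complete. We write $H$ for the
holomorphic sectional curvature of the metric and $B$ for its holomorphic bisectional
curvature. Both are nonpositive, and for $n=1$ both equal the Gauss curvature $K$. A curvature is
{\em strongly negative} if it is bounded above by a negative constant. The Gauss equation
shows that $H<0$ at a point requires $N\ge 2n$, and $B<0$ requires $N\ge 3n-1$. Locally,
these dimensions are attained.

In 1977, Yang \cite{Yang} asked whether a complete complex submanifold of a Euclidean space
can have strongly negative holomorphic sectional curvature, and whether it can be bounded.
He showed that a complete hypersurface never has the first property. For curves in $\C^2$ this
is a complex counterpart of Efimov's theorem \cite{Efimov}, by which no complete surface in $\R^3$
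has strongly negative Gauss curvature. The second question has been studied
extensively. Complete bounded curves were found by Jones \cite{Jones}, and complete bounded
embedded hypersurfaces by Alarc\'on and L\'opez \cite{AL} for $n=1$ and by Globevnik
\cite{Globevnik} for all $n$; see the survey \cite{Survey}.

For the first question, examples exist in high codimension, and the issue is to decide in
which codimensions they occur. Mohsen \cite{Mohsen} proved the following result.
{\em A complex projective manifold of dimension $N$, endowed with a Hermitian metric,
contains a compact $n$-dimensional complex submanifold whose induced metric has $H<0$ if
$N\ge 3n$, and one with $B<0$ if $N\ge 4n-1$.} Applied to an abelian variety, this gives
closed strongly negatively curved submanifolds of $\C^N$. For $n\ge2$ we are not aware of any
earlier obstruction for such submanifolds other than the local ones.

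Our first main result settles the problem for closed submanifolds, and also for complete
submanifolds of pinched curvature.

\begin{theorem}[The exact dimensions for closed submanifolds]\label{th:closed}
For positive integers $n$ and $N$ the following are equivalent.
\begin{enumerate}[\rm (a)]
\item There is a closed $n$-dimensional complex submanifold of $\C^N$ with strongly negative $H$.
\item There is a proper holomorphic immersion $M^n\to\C^N$ with strongly negative $H$.
\item There is a complete holomorphic immersion $M^n\to\C^N$ such that $H$ lies between two
negative constants.
\item $N\ge 3n$.
\end{enumerate}
The same holds for the bisectional curvature $B$, with {\rm (d)} replaced by $N\ge 4n-1$.
\end{theorem}

The obstruction comes from a maximum principle on the analytic set of tangent vectors at
which the second fundamental form has a prescribed value (Lemma \ref{lem:max}). It also gives
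a curvature estimate for submanifolds of a ball (Corollary \ref{co:ball}).

Complete immersions may be bounded and have unbounded curvature, so this maximum principle
does not reach them. Our second result extends Yang's theorem on plane curves to the critical
codimension in every dimension.

\begin{theorem}[A complex Efimov theorem]\label{th:Efimov}
Let $F\colon M^n\to\C^N$ be a complete holomorphic immersion.
\begin{enumerate}[\rm (a)]
\item If $H$ is strongly negative, then $N\ge 2n+1$.
\item If $B$ is strongly negative, then $N\ge 3n$.
\end{enumerate}
On the other hand, there are complete bounded $n$-dimensional complex submanifolds of
$\C^{2n+2}$ with strongly negative $H$, and of $\C^{3n+2}$ with strongly negative $B$.
\end{theorem}

In the critical codimension, the resultant of the second fundamental form is a pluricanonical
form whose length is bounded from below. From it we obtain a bounded holomorphic vector
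field on a covering of $M$, and the orbits of this field have to be straight lines. The examples
are a simple consequence of Globevnik's theorem. Since $2n+2<3n$ for $n\ge3$, they show that
properness cannot be replaced by completeness in Theorem \ref{th:closed}.

Our third result treats both of Yang's questions at once for $n=1$, in the lowest
dimension and with a prescribed complex structure.

\begin{theorem}[Complete bounded surfaces with strongly negative curvature]\label{th:bounded}
Let $M$ be a compact bordered Riemann surface with interior $\mathring M$ and boundary $bM$.
There exist
\begin{enumerate}[\rm (a)]
\item a continuous injective map $M\to\C^3$ which is a complete holomorphic embedding on
$\mathring M$, and
\item a continuous map $M\to\R^4$ which is a complete conformal minimal immersion on $\mathring M$,
\end{enumerate}
such that in both cases the image lies in the unit ball, $K\le-1$ on $\mathring M$, and
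$K(p)\to-\infty$ as $p\to bM$.
\end{theorem}

By the theorems of Yang and Efimov, neither dimension can be lowered. Nadirashvili
\cite{Nadirashvili} constructed a complete bounded minimal disk with $K<0$ in $\R^3$, and
Perelman \cite{Perelman} gave a complete saddle surface in $\R^4$ with strongly negative
curvature. Without the conditions on $K$, Theorem \ref{th:bounded} is due to Alarc\'on,
Drinovec Drnov\v sek, Forstneri\v c, and L\'opez \cite{ADFL}; see \cite{AF26} for a recent
equivariant version. We use the Riemann--Hilbert method, in the spinorial form introduced in
\cite{AF15}, together with the period dominating sprays of \cite{AF14}. These tools are
combined for nonlinear boundary disks in \cite[Section 3]{AFL}. Boundedness comes from the
Pythagorean estimate used in \cite{Nadirashvili,ADFL}. What is new is the control of the
curvature throughout the thin layer in which the deformation takes place (Lemma \ref{lem:RH}).

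For complete immersions which are neither proper nor of bounded curvature, our results on $H$
leave one ambient dimension undecided, and those on $B$ leave at most three.

\begin{problem}
Let $n\ge2$. Is there a complete holomorphic immersion $M^n\to\C^{2n+1}$ with strongly
negative holomorphic sectional curvature?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

\subsection{The second fundamental form}\label{ss:II}
The Hermitian product $\langle\cdot,\cdot\rangle$ is linear in the first variable. Given a
holomorphic immersion $F\colon M^n\to\C^N$, we regard the holomorphic tangent bundle $T$ of $M$
as a subbundle of $M\times\C^N$. The normal bundle $Q=(M\times\C^N)/T$ carries the quotient
metric. A vector $a\in\C^N$ defines a holomorphic section $[a]$ of $Q$ with $|[a]|\le|a|$
everywhere. The second fundamental form is the holomorphic bundle map $\II\colon\Sym^2T\to Q$ given
in local coordinates by $\II(\partial_i,\partial_j)=[\partial_i\partial_jF]$. The Gauss equation reads
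\begin{equation}\label{eq:Gauss}
 B(u,v)=-\frac{2|\II(u,v)|^2}{|u|^2|v|^2},\qquad H(v)=B(v,v).
\end{equation}
Hence $H$ and $B$ do not increase on passing to a complex submanifold. For an immersed
holomorphic curve $G$ we have, in any local coordinate,
\begin{equation}\label{eq:kappa}
 K=-2\kappa_G^2,\qquad \kappa_G:=\frac{|G'\wedge G''|}{|G'|^3}.
\end{equation}

\subsection{Resultants}\label{ss:Chow}
Let $Z\subset\Sym^2\C^n$ be either the cone of squares $v\cdot v$, of dimension $r=n$, or the cone of
symmetric products $u\cdot v$, of dimension $r=2n-1$. Both are closed, irreducible, and
$GL_n(\C)$-invariant. A linear map from $\Sym^2\C^n$ to a space of dimension less than $r$
vanishes somewhere on $Z\setminus\{0\}$. This gives the local bounds mentioned in the introduction.

The linear maps $A\colon\Sym^2\C^n\to\C^r$ which vanish somewhere on $Z\setminus\{0\}$ form the zero
set of an irreducible homogeneous polynomial $R$, the {\em Chow form} of $Z$
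\cite[Chapter 3, \S2]{GKZ}. For the first cone, $R$ is the resultant of $n$ quadrics in $n$ variables.
Since the zero set is invariant under $GL_r(\C)\times GL_n(\C)$, there are integers $d_1,d_2$ with
\begin{equation}\label{eq:equiv}
 R(g_1\circ A\circ\Sym^2g_2)=(\det g_1)^{d_1}(\det g_2)^{d_2}R(A).
\end{equation}
Taking scalar matrices shows that $d_1,d_2>0$.

\subsection{Bordered Riemann surfaces}\label{ss:RS}
We realize a compact bordered Riemann surface $M$ as a connected compact domain with real analytic
boundary in an open Riemann surface. A map is holomorphic on $M$ if it is holomorphic in a
neighborhood of $M$. By Ahlfors \cite{Ahlfors} and reflection, there is a nonconstant holomorphic
function $h$ on $M$ with $|h|=1$ on $bM$. Then $|h|<1$ on $\mathring M$ and $dh\ne0$ on $bM$. A
{\em collar} is a set $\{e^{-\delta}\le|h|\le1\}$, $\delta>0$, containing no critical points of $h$. In
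a collar, a prime denotes the derivative with respect to $\zeta=\log h$.

Since $h$ has a zero in $\mathring M$, the Runge--Mergelyan theorem shows that every continuous function on
$bM$ is a uniform limit of meromorphic functions on $M$ with poles only in $h^{-1}(0)$. If $\phi$ is such a
meromorphic function, then $\phi h^k$ is holomorphic on $M$ for large $k$, and it tends to zero exponentially
fast on compact subsets of $\mathring M$.

\subsection{Null curves and period dominating sprays}\label{ss:null}
A holomorphic immersion $G\colon M\to\C^4$ is {\em null} if $\sum_j(dG_j)^2=0$. Its real part is then a conformal
minimal immersion whose metric is half that of $G$. The isometry
\[
 z\longmapsto\frac1{\sqrt2}\begin{pmatrix} z_1+iz_2& z_3+iz_4\\ -z_3+iz_4& z_1-iz_2\end{pmatrix}
\]
identifies $\C^4$ with $\C^2\otimes\C^2$, and the null vectors with the decomposable tensors. Holomorphic line
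bundles on open Riemann surfaces are trivial, so $dG=U\otimes v$, where $U$ is a holomorphic $1$-form and $v$ is
a holomorphic map, both $\C^2$-valued and nowhere vanishing. Write $U=u\,d\zeta$ and identify $\Lambda^2\C^2$
with $\C$. Then \eqref{eq:kappa} becomes
\begin{equation}\label{eq:kappanull}
 \kappa_G=\frac1{|u||v|}\left|\left(\frac{u\wedge u'}{|u|^2},\frac{v\wedge v'}{|v|^2}\right)\right|.
\end{equation}

We call a holomorphic immersion $G\colon M\to\C^m$ {\em admissible} if $\kappa_G>0$ on $M$ and either $m=3$, or
$m=4$ and $G$ is null. The next lemma is a version of the spray construction in \cite{AF14}.

\begin{lemma}\label{lem:spray}
Let $G\colon M\to\C^4$ be admissible, with $dG=U\otimes v$. There are loops
$\Gamma_1,\ldots,\Gamma_\ell\subset\mathring M$ forming a basis of $H_1(M;\Z)$, and holomorphic pairs
$(U_w,v_w)$ depending affinely on $w\in\C^{4\ell}$, such that $(U_0,v_0)=(U,v)$ and the period map
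$w\mapsto\big(\int_{\Gamma_j}U_w\otimes v_w\big)_{j=1}^\ell$ has invertible differential at $0$.
\end{lemma}

\begin{proof}
Choose the loops so that their union is Runge and each contains an arc disjoint from the others.
At any point, the first variations $\dot U\otimes v+U\otimes\dot v$ fill the tangent hyperplane to the null cone
along the line spanned by $dG$. This hyperplane is not constant on any arc because $\kappa_G>0$, and two distinct
hyperplanes span $\C^4$. Thus continuous variations supported near two suitable points of each arc
produce all of $\C^{4\ell}$ as variations of the periods. Choose $4\ell$ of them giving a basis, and
approximate them by holomorphic ones using Mergelyan's theorem.
\end{proof}

\section{A maximum principle for the curvature}\label{sec:max}

In this section we prove Theorem \ref{th:closed}.

\begin{lemma}\label{lem:max}
Let $F\colon M^n\to\C^N$ be a holomorphic immersion. Assume one of the following:
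\begin{enumerate}[\rm (i)]
\item $N\le 3n-1$, $H<0$, and $f(x)=\max\{|\II(v,v)|^{-2}: v\in T_x,\ |v|=1\}$;
\item $N\le 4n-2$, $B<0$, and $f(x)=\max\{|\II(u,v)|^{-2}: u,v\in T_x,\ |u|=|v|=1\}$.
\end{enumerate}
Then for every $p\in\C^N$ and $0<\epsilon<1$, the continuous function $f-\epsilon|F-p|^2$ has no local
maximum on $M$.
\end{lemma}

\begin{proof}
Suppose that there is a local maximum at $x_0$. We shall repeatedly use that the mean value of
$|\sum_j c_jt^j|^2$ on the circle $|t|=\tau$ equals $\sum_j|c_j|^2\tau^{2j}$.

\smallskip
\noindent{\em Case {\rm (i)}.} Let the unit vector $v_0$ realize $f(x_0)$, and let $a\in\C^N$ be the vector
orthogonal to $T_{x_0}$ with $[a]=\II(v_0,v_0)$. Thus $f(x_0)=|a|^{-2}$. For $w\in T_{x_0}$ and $t\in\C$ we have
\[
 |\II(v_0+tw,v_0+tw)|^2\ge|a|^2|v_0+tw|^4 .
\]
Averaging over $|t|=\tau$ gives
\[
 |a|^2+4\tau^2|\II(v_0,w)|^2+O(\tau^4)\ge|a|^2(1+\tau^2|w|^2)^2 .
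\]
Hence we obtain the following form of Berger's classical inequality:
\begin{equation}\label{eq:Berger}
 2|\II(v_0,w)|^2\ge|a|^2|w|^2,\qquad w\in T_{x_0}.
\end{equation}

Consider the analytic set
\[
 D=\{(x,v)\in T:\II_x(v,v)=[a]_x\}.
\]
It is locally defined by $N-n\le2n-1$ equations in a manifold of dimension $2n$, and it contains $(x_0,v_0)$.
So there is a nonconstant holomorphic disk $t\mapsto(x(t),v(t))\in D$ centered at this point. Since $|[a]|\le|a|$
everywhere, we have $f(x(t))\ge|v(t)|^4/|a|^2$, with equality at $t=0$. Therefore the function
\begin{equation}\label{eq:psi}
 t\longmapsto \frac{|v(t)|^4}{|a|^2}-\epsilon|F(x(t))-p|^2
\end{equation}
has a local maximum at $0$. Let $k$ be the multiplicity of the disk at $0$. Then
\[
 F(x(t))=F(x_0)+t^kw+O(t^{k+1}),\qquad v(t)=v_0+t^k\eta+O(t^{k+1}),
\]
where $(w,\eta)\ne(0,0)$. In local coordinates $v(t)=dF_{x(t)}y(t)$ for a holomorphic map $y$, and comparing
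coefficients shows that $w\in T_{x_0}$ and $[\eta]=\II(v_0,w)$.

The mean of $|v|^4$ on $|t|=\tau$ is at least $(1+\tau^{2k}|\eta|^2)^2$. Averaging \eqref{eq:psi} and letting
$\tau\to0$, we get
\[
 2|\eta|^2\le\epsilon|a|^2|w|^2 .
\]
On the other hand, $2|\eta|^2\ge2|\II(v_0,w)|^2\ge|a|^2|w|^2$ by \eqref{eq:Berger}. As $\epsilon<1$, it follows that
$w=0$ and then $\eta=0$, a contradiction.

\smallskip
\noindent{\em Case {\rm (ii)}.} Let the unit vectors $u_0,v_0$ realize $f(x_0)$, and let $a\perp T_{x_0}$ represent
$\II(u_0,v_0)$. The set
\[
 D=\{(x,u,v)\in T\oplus T:\II_x(u,v)=[a]_x,\ \langle u,u_0\rangle=1\}
\]
is locally defined by $N-n+1\le3n-1$ equations in a manifold of dimension $3n$. So it contains a nonconstant
disk centered at $(x_0,u_0,v_0)$. As above, the leading coefficients $(w,\eta_1,\eta_2)\ne0$ of $(F\circ x,u,v)$
satisfy $[\eta_1]=\II(u_0,w)$, and now also $\eta_1\perp u_0$. The function
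$|u\otimes v|^2/|a|^2-\epsilon|F\circ x-p|^2$ has a local maximum at $0$. Averaging gives
\[
 |\eta_1|^2+|\eta_2|^2=|\eta_1\otimes v_0+u_0\otimes\eta_2|^2\le\epsilon|a|^2|w|^2 .
\]
By the choice of $(u_0,v_0)$ we have $|\eta_1|\ge|\II(u_0,w)|\ge|a||w|$. Hence $w=\eta_1=\eta_2=0$, which is again a
contradiction.
\end{proof}

\begin{corollary}\label{co:ball}
Let $F$ be a proper holomorphic immersion of $M^n$ into an open ball of radius $\rho$ in $\C^N$ whose center $p$
lies in $F(M)$. If $N\le3n-1$ then $\sup H\ge-2/\rho^2$. If $N\le4n-2$ then $\sup B\ge-2/\rho^2$.
\end{corollary}

\begin{proof}
Otherwise $\sup f<\rho^2$ by \eqref{eq:Gauss}. Pick $\epsilon<1$ with $\sup f<\epsilon\rho^2$. The function
$f-\epsilon|F-p|^2$ is positive on $F^{-1}(p)$ and negative outside a compact set. So it attains its maximum,
contrary to Lemma \ref{lem:max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:closed}]
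We treat $H$ and $B$ together. Clearly (a) implies (b), and (b) implies (d) by Corollary \ref{co:ball} with
$\rho\to\infty$.

Suppose that (c) holds and (d) fails. Then $f$ is bounded, and so is $\II$, by \eqref{eq:Gauss} and polarization.
Hence there is $C>0$ such that $|(F\circ\gamma)''|\le C$ for every unit speed geodesic $\gamma$ in $M$. Choose
$x_0\in M$ with $f(x_0)>\sup f-1/(8C^2)$. The closed geodesic ball of radius $1/C$ about $x_0$ is compact. By
Taylor's formula, $|F-F(x_0)|\ge1/(2C)$ on its boundary. So the maximum of $f-\frac12|F-F(x_0)|^2$ over this ball
is attained in the interior, contrary to Lemma \ref{lem:max}. Thus (c) implies (d).

Finally, assume (d). Apply Mohsen's theorem to an abelian variety $\C^N/\Lambda$ with the flat metric. A connected
component of the preimage in $\C^N$ of the resulting submanifold is closed, and its curvature lies between two
negative constants by compactness of the quotient. This gives (a) and (c).
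\end{proof}

For $H$ there is also an elementary example. The Gauss map of a nonhyperelliptic curve of genus three in its
Jacobian is the canonical embedding, so its preimage in $\C^3$ has pinched negative curvature. The product of $n$
copies of this preimage satisfies (a) and (c) in $\C^{3n}$.

\section{Complete submanifolds of critical codimension}\label{sec:Efimov}

The proof of Theorem \ref{th:Efimov} rests on two lemmas. The first one uses no upper bound on the linear
map $A$, and this allows the curvature to be unbounded.

\begin{lemma}\label{lem:R}
Let $Z$ and $R$ be as in Subsection \ref{ss:Chow}. For every $c>0$ there is $c'>0$ such that $|R(A)|\ge c'$
whenever $|A\tau|\ge c|\tau|$ for all $\tau\in Z$.
\end{lemma}

\begin{proof}
Fix $A_0$ of operator norm $1$ with $R(A_0)\ne0$. If $|t|<c$, then $A+tA_0$ has no zeros on $Z\setminus\{0\}$.
So all roots of the polynomial $t\mapsto R(A+tA_0)$ have modulus at least $c$. Its degree is $\deg R$ and its leading
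coefficient is $R(A_0)$. Hence $|R(A)|\ge c^{\deg R}|R(A_0)|$.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $F\colon M^n\to\C^N$ be a complete holomorphic immersion. Assume that for some $d\ge1$ there is a holomorphic
section $\sigma$ of $(\det T^*)^{d}$ with $\inf_M|\sigma|>0$. Then every tangent space $T_x$ contains a vector
$v\ne0$ with $\II(v,v)=0$.
\end{lemma}

\begin{proof}
Passing to the universal covering, we may assume that $M$ is simply connected. Then $\sigma^{-1}$ has a $d$-th root
$\xi$. This is a nowhere vanishing holomorphic section of $\Lambda^nT$ with bounded length.

Fix $x\in M$ and choose linear functions $l_1,\ldots,l_{n-1}$ on $\C^N$ which are independent on $T_x$. The contraction
\[
 V=(l_1\wedge\cdots\wedge l_{n-1})\,\rfloor\,\xi
\]
is a holomorphic vector field on $M$ of bounded length, and $V(x)\ne0$. (For $n=1$ take $V=\xi$.) Since the metric is
complete, the real vector fields corresponding to $V$ and $iV$ are complete. They commute, so $V$ has an integral curve
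$\gamma\colon\C\to M$ with $\gamma(0)=x$. The entire map $(F\circ\gamma)'=V\circ\gamma\colon\C\to\C^N$ is bounded, hence
constant. Thus $(F\circ\gamma)''=0$, and so $\II(V(x),V(x))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Efimov}]
Let $Z$ be the cone of squares in case (a) and the cone of symmetric products in case (b), and let $r=\dim Z$. By
\eqref{eq:Gauss} there is $c>0$ such that, in unitary frames at any point, $|\II(\tau)|\ge c|\tau|$ for all $\tau\in Z$.
Hence $N-n\ge r$, and we must exclude equality.

Assume that $N-n=r$. By \eqref{eq:equiv}, the values of $R$ on the matrices of $\II$ in local holomorphic frames define a
holomorphic section $\sigma$ of $(\det Q)^{d_1}\otimes(\det T^*)^{d_2}$. Its length is computed in unitary frames, so
$\inf|\sigma|>0$ by Lemma \ref{lem:R}. The exact sequence $0\to T\to M\times\C^N\to Q\to0$ gives a holomorphic isometry
$\det Q\cong\det T^*$. Thus Lemma \ref{lem:lines} applies and shows that $H$ vanishes on some tangent vector. This
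contradiction proves (a) and (b).

It remains to give the examples. By \cite{Globevnik}, the unit ball of $\C^{n+1}$ contains a complete closed complex
hypersurface $X$. Let $q$ be a vector-valued symmetric bilinear form on $\C^{n+1}$, and set $\Phi(z)=(z,q(z,z))$. The
second fundamental form of $\Phi$ is $(u,v)\mapsto[(0,2q(u,v))]$, which vanishes only if $q(u,v)=0$.

The form $q(u,v)=(u_0v_0,\ldots,u_nv_n)\in\C^{n+1}$ has $q(v,v)\ne0$ for $v\ne0$. So $\Phi\colon\C^{n+1}\to\C^{2n+2}$ has $H<0$.
If instead $q(u,v)\in\C^{2n+1}$ lists the coefficients of the polynomial $(\sum_j u_jt^j)(\sum_j v_jt^j)$, then
$\Phi\colon\C^{n+1}\to\C^{3n+2}$ has $B<0$. In each case the curvature is strongly negative on the closed unit ball by
compactness, and hence also on $\Phi(X)$. Finally, $\Phi(X)$ is bounded, and it is complete because $\Phi$ does not decrease lengths.
\end{proof}

\section{The Riemann--Hilbert method with control of the curvature}\label{sec:RH}

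From now on $M$ is a compact bordered Riemann surface, $h$ is as in Subsection \ref{ss:RS}, and $p_0\in\mathring M$ is fixed.
We denote by $\dist_G$ the distance on $M$ induced by an immersion $G$.

\begin{lemma}\label{lem:RH}
Let $G\colon M\to\C^m$ be admissible, and let $y\colon bM\to\C^m$ be continuous with $|y|\le1$. Given $\lambda\ge1$,
$0<\mu\le1/\lambda$, and $0<\epsilon<1$, there is an admissible map $\wt G\colon M\to\C^m$ such that
\begin{enumerate}[\rm (i)]
\item $|y+\wt G-G|^2\le|y|^2+7\lambda\mu^2$ on $bM$,
\item $\dist_{\wt G}(p_0,bM)>\dist_G(p_0,bM)+\mu/2$,
\item $\kappa_{\wt G}\ge\min\{(1-\epsilon)\kappa_G,\lambda/5\}$ on $M$, and
\item $\kappa_{\wt G}\ge\lambda/5$ on $bM$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two elementary facts. First, since $bM$ is one-dimensional, every continuous function $bM\to\C$ is a uniform limit of
nowhere vanishing ones. Second, if $X,Y$ are nonzero vectors with $|\langle X,Y\rangle|\le s|X||Y|$, then
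\begin{equation}\label{eq:orth}
 |X+zY|\ge\sqrt{1-s^2}\,|X|\qquad\text{for all }z\in\C.
\end{equation}
The hypothesis of \eqref{eq:orth}, with a slightly larger $s$, survives small perturbations of $X$ and $Y$.

In both cases below the choices are made in the following order:
\begin{itemize}
\item continuous vector fields along $bM$;
\item close meromorphic approximations of them, with poles in $h^{-1}(0)$;
\item a thin collar $C$, on which the relations arranged on $bM$ still hold up to errors as small as desired, and which
satisfies $\dist_G(p_0,C)>\dist_G(p_0,bM)-\mu/10$ and $p_0\notin C$;
\item a small number $\eta>0$;
\item a large integer $k$.
\end{itemize}
The constants in the symbols $O(\cdot)$ do not depend on $\eta$ or $k$.

\smallskip
\noindent{\em Case 1: $m=3$.} Let $(e,b,c)$ be a continuous unitary frame along $bM$ whose first two vectors are obtained by
orthonormalizing $(G',G'')$. Choose a nowhere vanishing continuous function $q$ with $|q-\langle e,y\rangle|<\mu/10$, and let $a$
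be the unit vector in the direction of $qc-\langle c,y\rangle e$. Then
\[
 |\langle a,y\rangle|<\mu/10,\qquad a\perp b,\qquad G'\wedge a\ne0 .
\]
Since $b$ is orthogonal to both $G'$ and $a$, we also have on $bM$
\begin{equation}\label{eq:orth3}
 G'\wedge G''\ \perp\ G'\wedge a,\qquad a\wedge b\ \perp\ G'\wedge a .
\end{equation}
Replace $a,b$ by meromorphic approximations, denoted by the same letters, and set
\[
 t=\mu h^k,\qquad A=ta+\tfrac12\lambda t^2b,\qquad \wt G=G+A .
\]
For large $k$ the map $\wt G$ is holomorphic on $M$. It converges to $G$ in the $\mathcal C^2$ norm on $M\setminus C$, so it is an
immersion satisfying (iii) there.

With the original fields $a,b$ we have $|A-ta|\le\lambda\mu^2$ and $|A|\le2\mu$ on $bM$. Hence
\begin{equation}\label{eq:Pyth}
 |y+A|^2\le|y|^2+2\big(\tfrac1{10}\mu^2+\lambda\mu^2\big)+4\mu^2\le|y|^2+\tfrac{31}{5}\lambda\mu^2 .
\end{equation}
This gives (i) if the approximations are close enough.

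Put $\sigma=t'=kt$. In the collar we have
\begin{align*}
 \wt G'&=G'+\sigma(a+\lambda tb)+O(|t|),\\
 \wt G''&=G''+k\sigma(a+2\lambda tb)+O(|\sigma|).
\end{align*}
Since $kt=\sigma$ and $|t|\le\mu$, it follows that
\begin{equation}\label{eq:W3}
 \wt G'\wedge\wt G''=G'\wedge G''+k\sigma\,G'\wedge a+\lambda\sigma^3\,a\wedge b+O(|\sigma|+|\sigma|^2).
\end{equation}
The middle term might cancel either of its neighbors, and \eqref{eq:orth3} prevents this. We split $C$ into three regions.

If $|\sigma|\le\eta$, then $\wt G'=G'+O(\eta)$ and $\wt G'\wedge\wt G''=G'\wedge G''+k\sigma G'\wedge a+O(\eta)$. By
\eqref{eq:orth} and \eqref{eq:orth3} we get $\kappa_{\wt G}\ge(1-\epsilon)\kappa_G$ for small $\eta$, independently of $k$.

If $|\sigma|\ge1/\eta$, then $\wt G'\wedge\wt G''=k\sigma G'\wedge a+\lambda\sigma^3a\wedge b+O(\eta|\sigma|^3)$. By \eqref{eq:orth} and
\eqref{eq:orth3}, its length is at least $\frac9{10}\lambda|\sigma|^3$. For orthonormal $a,b$ we have $1\le|a+\lambda tb|\le\sqrt2$, so
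\[
 \tfrac9{10}|\sigma|\le|\wt G'|\le\tfrac32|\sigma|
\]
for small $\eta$. Thus $\kappa_{\wt G}\ge\lambda/5$ in this region.

If $\eta\le|\sigma|\le1/\eta$, with $\eta$ now fixed, then $\wt G'$ stays bounded as $k\to\infty$, while the length of \eqref{eq:W3}
tends uniformly to infinity. So $\wt G'\ne0$ and $\kappa_{\wt G}\ge\lambda/5$ for large $k$.

This proves (iii). It also proves (iv), because $|\sigma|=k\mu$ on $bM$.

To verify (ii), consider a path from $p_0$ to $bM$. For large $k$, its part before the first point in $C$ has $\wt G$-length greater
than $\dist_G(p_0,bM)-\mu/5$. The path also has a terminal subarc in the region $|\sigma|\ge1/\eta$, along which $|t|$ passes from
$1/(k\eta)$ to $\mu$. On this subarc $|d\wt G|\ge\frac9{10}|dt|$, so its length exceeds $\frac45\mu$ for large $k$. This gives (ii).

\smallskip
\noindent{\em Case 2: $m=4$.} Write $dG=U\otimes v$ and $U=u\,d\zeta$ as in Subsection \ref{ss:null}. Let $u^*,v^*$ be continuous unit
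fields on $bM$ orthogonal to $u,v$ respectively, and put $\hat v=v/|v|$. Choose a nowhere vanishing continuous function $q$ with
$|q-\langle u^*\otimes\hat v,y\rangle|<\mu/10$. Let $\beta_0$ be the unit vector in the direction of
$qv^*-\langle u^*\otimes v^*,y\rangle\hat v$. Then
\[
 |\langle u^*\otimes\beta_0,y\rangle|<\mu/10,\qquad u\wedge u^*\ne0,\qquad v\wedge\beta_0\ne0 .
\]
We now choose continuous fields $\alpha,\beta,\alpha_1,\beta_1\colon bM\to\C^2$, with reference to the vectors
\begin{align*}
 X_0&=\Big(\frac{u\wedge u'}{|u|^2},\frac{v\wedge v'}{|v|^2}\Big), &
 X_1&=\Big(\frac{u\wedge\alpha}{|u|^2},\frac{v\wedge\beta}{|v|^2}\Big),\\
 X_2&=\Big(\frac{u\wedge\alpha}{|\alpha|^2},\frac{v\wedge\beta}{|\beta|^2}\Big), &
 X_3&=\Big(\frac{\alpha\wedge\alpha_1}{|\alpha|^2},\frac{\beta\wedge\beta_1}{|\beta|^2}\Big).
\end{align*}
By \eqref{eq:kappanull}, $X_0\ne0$. Take $\alpha$ and $\beta$ to be multiples of $u^*$ and $\beta_0$ such that both components of $X_1$ vanish
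nowhere and $X_1$ is as nearly orthogonal to $X_0$ as desired. Multiplying $\alpha$ and $\beta$ by a common positive function, we get
$|\alpha||\beta|=1$. In particular, $|\langle\alpha\otimes\beta,y\rangle|<\mu/10$. Next, take $\alpha_1\perp\alpha$ and $\beta_1\perp\beta$ such that
$X_3$ is a unit vector orthogonal to $X_2$. Then
\begin{equation}\label{eq:alpha1}
 |\alpha_1|^2/|\alpha|^2+|\beta_1|^2/|\beta|^2=1 .
\end{equation}

Replace the four fields by meromorphic approximations. Set
\[
 t=\mu h^{2k},\qquad \rho=\sqrt{2k\mu}\,h^k,\qquad\text{so that}\quad t'=2kt=\rho^2,\quad\rho'=k\rho .
\]
With the spray from Lemma \ref{lem:spray}, define
\[
 \wt U=U_w+\rho(\alpha+\lambda t\alpha_1)\frac{dh}h,\qquad \wt v=v_w+\rho(\beta+\lambda t\beta_1).
\]
For large $k$ these are holomorphic on $M$, and the added terms tend to zero uniformly on compact subsets of $\mathring M$. So the period
map of $\wt U\otimes\wt v$ converges to that of $U_w\otimes v_w$, locally uniformly in $w$. The latter map is biholomorphic near $0$ and
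vanishes at $0$. Hence there are parameters $w=w_k\to0$ for which $\wt U\otimes\wt v$ is exact. With this choice, put
\[
 \wt G(p)=G(p_0)+\int_{p_0}^p\wt U\otimes\wt v .
\]
Then $\wt G\to G$ in the $\mathcal C^2$ norm on $M\setminus C$. Moreover, $(U_{w_k},v_{w_k})\to(U,v)$ with all derivatives on $M$. So for
large $k$ this pair satisfies the same approximate relations on $C$ as $(U,v)$, and below we denote it by $(u\,d\zeta,v)$.

Consider the map
\[
 A(p,t)=\int_0^t\big(\alpha(p)+\lambda s\alpha_1(p)\big)\otimes\big(\beta(p)+\lambda s\beta_1(p)\big)\,ds .
\]
Since $t'=\rho^2$, the derivative of $\wt G-G-A(\cdot,t(\cdot))$ in $C$ is $O(|\rho|)+o(1)$. Along the segments $\operatorname{Im}\zeta=\mathrm{const}$
crossing $C$ we have $\int|\rho|\,|d\zeta|=O(k^{-1/2})$. Therefore $\wt G-G=A+o(1)$ on $bM$. For the original fields, \eqref{eq:alpha1} and
$\lambda\mu\le1$ give $|A-t\alpha\otimes\beta|\le\lambda\mu^2$ and $|A|\le2\mu$. So \eqref{eq:Pyth} holds again, and (i) follows.

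Write $\wt U=\wt u\,d\zeta$ in $C$. Then $\wt u'=u'+k\rho(\alpha+3\lambda t\alpha_1)+O(|\rho|)$. Using $2kt=\rho^2$, and arguing in the same way
for $\wt v$, we obtain
\begin{equation}\label{eq:W4}
\begin{aligned}
 \wt u\wedge\wt u'&=u\wedge u'+k\rho\,u\wedge\alpha+\lambda\rho^4\,\alpha\wedge\alpha_1+O(|\rho|+|\rho|^3),\\
 \wt v\wedge\wt v'&=v\wedge v'+k\rho\,v\wedge\beta+\lambda\rho^4\,\beta\wedge\beta_1+O(|\rho|+|\rho|^3).
\end{aligned}
\end{equation}
Each of these functions may have zeros, but they are not small at the same points.

If $|\rho|\le\eta$, then $\wt u=u+O(\eta)$, $\wt v=v+O(\eta)$, and
\[
 \Big(\frac{\wt u\wedge\wt u'}{|u|^2},\frac{\wt v\wedge\wt v'}{|v|^2}\Big)=X_0+k\rho X_1+O(\eta).
\]
By \eqref{eq:kappanull} and \eqref{eq:orth} we get $\kappa_{\wt G}\ge(1-\epsilon)\kappa_G$.

If $|\rho|\ge1/\eta$, then
\[
 \Big(\frac{\wt u\wedge\wt u'}{|\alpha|^2},\frac{\wt v\wedge\wt v'}{|\beta|^2}\Big)=k\rho X_2+\lambda\rho^4X_3+O(\eta|\rho|^4).
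\]
Up to factors as close to $1$ as desired, this vector has length at least $\lambda|\rho|^4$ by \eqref{eq:orth}, and \eqref{eq:alpha1} gives
\[
 |\rho||\alpha|\le|\wt u|\le\sqrt2|\rho||\alpha|,\qquad |\rho||\beta|\le|\wt v|\le\sqrt2|\rho||\beta| .
\]
Up to such a factor, \eqref{eq:kappanull} therefore yields $\kappa_{\wt G}\ge\lambda/4$. Hence $\kappa_{\wt G}\ge\lambda/5$ and
$|d\wt G|\ge\frac9{10}|dt|$ in this region.

If $\eta\le|\rho|\le1/\eta$, then $\wt u$ and $\wt v$ stay bounded as $k\to\infty$, while both functions in \eqref{eq:W4} tend uniformly to
infinity. So $\wt u\ne0$, $\wt v\ne0$, and $\kappa_{\wt G}\ge\lambda/5$ for large $k$.

Thus $\wt G$ is an admissible null curve satisfying (iii) and (iv). Since $|t|=1/(2k\eta^2)$ where $|\rho|=1/\eta$, condition (ii) follows as in Case 1.
\end{proof}

\section{Complete bounded surfaces with strongly negative curvature}\label{sec:bounded}

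In Lemma \ref{lem:RH} the gain in distance is linear in $\mu$, while the cost in (i) is quadratic. Iteration gives the following.

\begin{lemma}\label{lem:step}
Let $G\colon M\to\C^m$ be admissible, $0<\delta<1$, and $L\ge1$. There is an admissible map $\wt G\colon M\to\C^m$, which is an embedding if
$m=3$, such that
\begin{enumerate}[\rm (I)]
\item $|\wt G-G|<\delta$ on $M$,
\item $\dist_{\wt G}(p_0,bM)>L$, and
\item $\kappa_{\wt G}>(1-\delta)\min\{\kappa_G,L\}$ on $M$, and $\kappa_{\wt G}>L$ on $bM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=10L$ and $\mu=2L/j$, where the integer $j$ is so large that $\mu\le1/\lambda$ and $7\lambda j\mu^2<\delta^2$. Choose $\epsilon>0$ with
$(1-\epsilon)^j>1-\delta$. Starting from $G_0=G$, let $G_{i+1}$ be given by Lemma \ref{lem:RH} applied to $G_i$ and $y=(G_i-G)|_{bM}$. By induction,
\[
 |G_i-G|^2\le7\lambda i\mu^2<\delta^2\ \text{ on }bM,\qquad \kappa_{G_i}\ge(1-\epsilon)^i\min\{\kappa_G,2L\}\ \text{ on }M
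\]
for $i\le j$. In particular, the hypothesis $|y|\le1$ holds at each step. Furthermore, $\dist_{G_j}(p_0,bM)>j\mu/2=L$, and $\kappa_{G_j}\ge2L$ on $bM$. By
the maximum principle, $G_j$ satisfies (I)--(III). These conditions are open in the $\mathcal C^2(M)$ topology. So for $m=3$ they also hold for a small
generic perturbation of $G_j$, which is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounded}]
By Gunning and Narasimhan \cite{GN} there is a holomorphic function $z$ on $M$ without critical points. The maps
\[
 G_0=(z,z^2,0)\qquad\text{and}\qquad G_0=\int_0^z(1,s)\otimes(1,s)\,ds
\]
are admissible for $m=3$ and $m=4$, respectively. Let $G_j$ be obtained from $G_{j-1}$ by Lemma \ref{lem:step} with $L=j$ and $\delta=\delta_j$, where
$\delta_1\le1/4$ and $\delta_{j+1}\le\delta_j/2$. The sequence converges uniformly on $M$ to a continuous map $G$. This map is holomorphic on $\mathring M$,
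and $|G-G_j|<2\delta_{j+1}$.

Once $G_j$ is chosen, pick a compact domain $M_j\subset\mathring M$ containing $p_0$ with $\dist_{G_j}(p_0,bM_j)>j$, in such a way that these domains exhaust
$\mathring M$. By the Cauchy estimates we can choose $\delta_{j+1}$ so small that $|dG|\ge\frac12|dG_j|$ on $M_j$. Then $G$ is an immersion on $\mathring M$, and
every divergent path from $p_0$ has length at least $j/2$ for all $j$. So $G$ is complete.

If $m=3$, fix a distance function on $M$ and require in addition that
\[
 4\delta_{j+1}<|G_j(p)-G_j(p')|\quad\text{whenever $p,p'\in M$ are at distance at least $1/j$}.
\]
This is possible because $G_j$ is an embedding, and it makes $G$ injective on $M$. If $m=4$, then $G$ is null, being a limit of null curves.

Since $\prod_i(1-\delta_i)\ge1/2$, condition (III) gives $\kappa_{G_i}\ge\frac12\min\{\kappa_{G_j},j\}$ on $M$ for all $i\ge j$. Passing to the limit, we get
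\[
 \kappa_G\ge\tfrac12\min\{\kappa_{G_j},j\}\quad\text{on $\mathring M$ for every }j\ge1 .
\]
For $j=1$ this shows that $\inf\kappa_G>0$. Since $\kappa_{G_j}>j$ near $bM$, it also shows that $\kappa_G\to\infty$ at $bM$. By \eqref{eq:kappa}, the curvature of
$G$ is strongly negative and tends to $-\infty$ at $bM$. For $m=4$ the same holds for the complete conformal minimal immersion $\operatorname{Re}G$, whose curvature
is twice that of $G$. Multiplying $G$ by a small positive constant, we obtain $K\le-1$ and an image in the unit ball.
\end{proof}

\end{document}
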